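# The possible dimensions of a tensor product of k-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all values that the Krull dimension of a tensor product of $k$-algebras can take, given the residual transcendence degrees and polynomial heights of the factors. They form an interval with explicit endpoints, and the same is true of the valuative dimension. We also identify the largest class of algebras, stable under quotients and localization, that admits a dimension formula against an arbitrary second factor.

## 0. Introduction

Throughout, $k$ is any field and algebras are commutative, unital and nonzero. Tensor products and transcendence degrees are over $k$ unless another base is shown. For a prime ideal $p$ of an algebra $A$, we write $\kappa(p)$ for the residue field and $t(p)$ for its transcendence degree. As in [8], $C$ is the class of algebras on which $t$ is bounded, $A[s]$ is the polynomial ring in $s$ variables, and $p[s]=pA[s]$. The valuative dimension $\dim_vA$ is the supremum of the ranks of the valuation overrings of the domains $A/p$. Our reference for valuations is [9, Chapter VI].

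Sharp [15] found that $\dim(K\otimes L)=\min(\mathrm{t.d.}\,K,\mathrm{t.d.}\,L)$ for fields $K$ and $L$. Wadsworth [17] then looked for the algebras for which $\dim(A\otimes B)$ can be read from $A$ and $B$ separately. He obtained a formula for arbitrary $B$ when $A$ is an AF-domain, meaning that $\operatorname{ht}p+t(p)=\mathrm{t.d.}\,A$ for all $p$. He also showed that some hypothesis is needed [17, Examples 4.3].

Later work lengthened the list of solved cases. Bouchiba, Girolami and Kabbaj treated AF-rings [7] and certain products of two pullbacks of AF-domains [8]. Bouchiba allowed $B$ to be arbitrary in three situations: $A$ is one-dimensional and some $A[s]$ is an AF-domain [3]; $A[1]$ is an AF-domain [5]; $A$ is a pullback of AF-domains satisfying a catenarity condition [6]. In [6] he set the goal of a formula for every $A$ such that some $A[s]$ is an AF-domain. All these formulas are built from the numbers $t(p)$ and $\operatorname{ht}(p'/p)[s]$, and each imposes an altitude condition on a factor.

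Here we impose no condition on the factors, and determine exactly how much these numbers say about the tensor product. For primes $p\subseteq p'$ of $A\in C$, put
$$h(p,p')=\dim_v\,(A/p)_{p'/p},\qquad \delta(p,p')=t(p)-t(p')-h(p,p').$$
Knowing $h$ is equivalent to knowing all the heights $\operatorname{ht}(p'/p)[s]$ (Corollary 1.6). With $t$ and $h$, the spectrum of $A$ is a *weighted poset*. By this we mean a nonempty poset with a bounded function $t$ to $\mathbb N$ and integers $h(p,p')$, for $p\le p'$, such that $h(p,p)=0$ and
$$1\le h(p,p')\le t(p)-t(p')\ \ (p<p'),\qquad h(p,p'')\ge h(p,p')+h(p',p'')\ \ (p\le p'\le p'').$$

Let $\Lambda_1,\dots,\Lambda_n$ be weighted posets, and order their product componentwise. For $x=(p_1,\dots,p_n)$ and $x'=(p'_1,\dots,p'_n)>x$, set
$$T(x)=\sum_i t(p_i),\qquad \mu(x)=T(x)-\max_i t(p_i),$$
$$\omega(x,x')=\min\Big\{1+\mu(x),\ T(x)-T(x')-\max_i\delta(p_i,p'_i)\Big\}.$$
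A *path* is a chain $x_0<\dots<x_r$ with $r\ge0$, and its *weight* is $\sum_l\omega(x_{l-1},x_l)$. It is a *staircase* if each step changes only one coordinate. Define
$$\sigma=\max_{\text{staircases}}\big(\text{weight}+\mu(x_r)\big),\qquad \tau=\max_{\text{paths}}\big(\text{weight}+\mu(x_r)\big).$$

**Main Theorem.** (a) *If $A_1,\dots,A_n\in C$ and $\Lambda_i=\operatorname{Spec}A_i$, then*
$$\sigma\le\dim(A_1\otimes\dots\otimes A_n)\le\tau .$$
(b) *Let $\Lambda_1,\dots,\Lambda_n$ be any finite weighted posets and $\ell$ any integer with $\sigma\le\ell\le\tau$. Then there are $A_i\in C$ with $\operatorname{Spec}A_i\cong\Lambda_i$, as weighted posets, and $\dim(A_1\otimes\dots\otimes A_n)=\ell$.*

The numerical data of the chains of any spectrum are carried by finitely many primes (Corollary 2.6). So these data determine the dimension exactly when $\sigma=\tau$, and the dimension is then $\sigma$.

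Sections 1 and 2 prove (a) and (b). Section 3 does the same for the valuative dimension. In Section 4 we show that the localized quotients of $A$ admit a formula for all $B$ if and only if $\delta$ vanishes on $\operatorname{Spec}A$. We also settle the problem of [6]: a formula covering all $A$ with $A[s]$ an AF-domain exists for $s\le2$, and does not exist for $s\ge3$.

## 1. Bounds for the Krull dimension

All valuations are trivial on $k$. For a valuation $v$ on a field $F$ of finite transcendence degree, with residue field $Fv$, put
$$\operatorname{def}v=\mathrm{t.d.}\,F-\operatorname{rank}v-\mathrm{t.d.}\,Fv .$$
Note that this uses the rank, not the rational rank.

Suppose $(F',v')$ extends $(F,v)$, and let $r$ be the rational rank of the quotient of the value groups. Abhyankar's inequality states that $r+\mathrm{t.d.}(F'v'/Fv)\le \mathrm{t.d.}(F'/F)$, and one also has $\operatorname{rank}v'\le\operatorname{rank}v+r$ [9, VI, §10]. Hence
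$$\operatorname{def}v'\ge\operatorname{def}v\ge0.\tag{1}$$
Moreover, def is additive under composition of valuations. In particular, let $O$ be the ring of $v$ and $0=Q_0\subset\dots\subset Q_r$ its primes. Then $\operatorname{def}v$ is the sum of the defects of the *rank one pieces* of $v$, whose rings are the $(O/Q_{l-1})_{Q_l/Q_{l-1}}$.

A valuation *from $p$ to $p'$* is a valuation of $\kappa(p)$ that is nonnegative on $A/p$ and has centre $p'/p$. The first three lemmas put classical material [1, 13, 16, 17] in the form we need.

**Lemma 1.1.** *Let $p\subseteq p'$ be primes of $A\in C$.*

(a) *$\delta(p,p')$ is the least defect of a valuation from $p$ to $p'$. It is attained by a valuation of rank $h(p,p')$.*

(b) *$\operatorname{Spec}A$ is a weighted poset. In particular $\delta$ is subadditive along chains.*

(c) *If $A\to R$ is a homomorphism in $C$ and $P\subseteq P'$ lie over $p\subseteq p'$, then $\delta(P,P')\ge\delta(p,p')$.*

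**Proof.** (a) Let $S=(A/p)_{p'/p}$, let $v$ be a valuation from $p$ to $p'$, and let $a$ be the transcendence degree of its residue field over $\kappa(p')$. Compose $v$ with a rank $a$ valuation of that residue field which is trivial on $\kappa(p')$. This shows $\operatorname{rank}v+a\le h(p,p')$, that is, $\operatorname{def}v\ge\delta(p,p')$.

A valuation overring of $S$ of rank $h(p,p')$ dominates $S$, since otherwise composition would give one of larger rank. Its defect is at most $\delta(p,p')$.

(b) By (a) and (1), $\delta\ge0$. If $p\ne p'$, a valuation from $p$ to $p'$ is nontrivial, so $h(p,p')\ge1$. For superadditivity, take valuations of maximal rank from $p$ to $p'$ and from $p'$ to $p''$. Extend the second to the residue field of the first, and compose.

(c) A valuation from $P$ to $P'$ restricts to one from $p$ to $p'$. Apply (a) and (1). ◇

From now on $R=A_1\otimes\dots\otimes A_n$ with $A_i\in C$. A prime $P$ of $R$ *lies over* $x=(p_i)$ if $P\cap A_i=p_i$ for all $i$. We then put $e(P)=T(x)-t(P)$.

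**Lemma 1.2.** *The height of $P$ in the poset of primes lying over $x$ is $e(P)$. The maximum of $e$ on this poset is $\mu(x)$. In particular $R\in C$.*

**Proof.** The poset is the spectrum of $\bigotimes\kappa(p_i)$. After a choice of transcendence bases, this ring is free and integral over a localization of a polynomial ring in $T(x)$ variables. Contraction to that localization preserves heights and residual transcendence degrees, which gives the first claim. Since $\kappa(P)$ contains each $\kappa(p_i)$, we have $e(P)\le\mu(x)$. Equality is obtained by embedding all the $\kappa(p_i)$ in one algebraically closed field of transcendence degree $\max t(p_i)$. ◇

**Lemma 1.3.** *If $(S,m)$ is a local domain in $C$, then $\operatorname{ht}m[s]\ge\min(\dim_vS,\,s+1)$.*

**Proof.** Let $h=\dim_vS$ and $c=\min(h,s+1)$. We may assume $c\ge1$. Take a valuation overring $V$ dominating $S$, with primes $Q_0\subset\dots\subset Q_h$. Map $S[c-1]$ to $V$ by sending $X_l$ to an element of $Q_{l+1}\setminus Q_l$.

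The preimages of $Q_0,\dots,Q_c$ are distinct, by this choice and because $Q_1\cap S\ne0$. They lie in $M=(m,X_1,\dots,X_{c-1})$, and the first has height $c-1$. So $\operatorname{ht}M\ge2c-1$. The special chain theorem [10, Theorem 1] gives $\operatorname{ht}M=\operatorname{ht}m[c-1]+c-1$. Therefore $\operatorname{ht}m[s]\ge\operatorname{ht}m[c-1]\ge c$. ◇

Suppose $x<x'$ differ only in coordinate $i$, and let $s=T(x)-t(p_i)$. Then
$$\omega(x,x')=\min\{h(p_i,p'_i),\ s+1\}.\tag{2}$$
Indeed, $\mu(x)=s$ if $t(p_i)$ is the largest of the $t(p_j)$. Otherwise both $\mu(x)$ and $s$ are at least $t(p_i)\ge h(p_i,p'_i)$.

**Lemma 1.4.** *In this situation, let $P'$ lie over $x'$ with $e(P')=0$. There is a chain of length at least $\omega(x,x')$ that ends at $P'$ and starts at a prime $P$ over $x$ with $e(P)=0$.*

**Proof.** Let $(S,m)$ be the local ring $(A_i/p_i)_{p'_i/p_i}$, and let $q$ be the contraction of $P'$ to $\bigotimes_{j\ne i}A_j$. We have $t(q)\le s$ and $t(P')=t(p'_i)+s$. So $t(q)=s$, and a transcendence basis $Y$ of $\kappa(q)$ is algebraically independent over $\kappa(p'_i)$ in $\kappa(P')$.

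The ring $S\otimes\kappa(q)$ is a localization of a quotient of $R$, and $P'$ survives in it. It is flat over $S[Y]$, and $P'$ contracts to $m[s]$. Going-down gives a chain of length $\operatorname{ht}m[s]$ below $P'$ whose first term $P$ contracts to zero in $S[Y]$. This $P$ lies over $x$ and has $t(P)=T(x)$. Conclude by Lemma 1.3 and (2). ◇

We can now prove part (a) of the Main Theorem, together with a local form. Let $\sigma(x)$ and $\tau(x)$ be the largest weights of a staircase and of a path ending at $x$. For two factors, staircases with four steps occur in [5, Theorem 2.7], and an estimate for a single step, related to (3) below, is [4, Lemma 2.4].

**Theorem 1.5.** *If $P$ lies over $x$, then $\sigma(x)+e(P)\le\operatorname{ht}P\le\tau(x)+e(P)$. Consequently $\sigma\le\dim R\le\tau$.*

**Proof.** For the lower bound, descend $e(P)$ steps from $P$ among the primes over $x$. Then apply Lemma 1.4 repeatedly, going down a staircase.

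For the upper bound, let $Q\subsetneq Q'$ lie over $y=(q_i)$ and $y'=(q'_i)$. By Lemma 1.1,
$$t(Q)-t(Q')\ge1+\delta(Q,Q')\ge1+\max_i\delta(q_i,q'_i).$$
Together with $e(Q)\le\mu(y)$ and $e(Q')\ge0$, this gives
$$1+e(Q)-e(Q')\le\begin{cases}\omega(y,y')&\text{if } y\ne y',\\ 0&\text{if } y=y'.\end{cases}\tag{3}$$
Sum (3) along a chain $P_0\subset\dots\subset P_\ell=P$. The result is $\ell+e(P_0)-e(P)\le\tau(x)$.

The last assertion follows from Lemma 1.2. ◇

**Corollary 1.6.** *For primes $p\subseteq p'$ of $A\in C$,*
$$\operatorname{ht}(p'/p)[s]=\max_{p=p_0\subset\dots\subset p_r=p'}\ \sum_{l=1}^r\min\{h(p_{l-1},p_l),\,s+1\}.$$
*For $s\ge t(p)$ this equals $h(p,p')$.*

**Proof.** Apply Theorem 1.5 to the extension of $p'/p$ to $(A/p)\otimes k(X_1,\dots,X_s)$. Here every path is a staircase. The second claim follows from the superadditivity of $h$. ◇

For two factors, (2) and Corollary 1.6 express $\sigma$ in the notation of the earlier papers:
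$$\sigma(A,B)=\max\Big\{\sum_{l=1}^r\Big(\operatorname{ht}\frac{p_l}{p_{l-1}}[t(q_{l-1})]+\operatorname{ht}\frac{q_l}{q_{l-1}}[t(p_l)]\Big)+\min\big(t(p_r),t(q_r)\big)\Big\}.\tag{4}$$
The maximum is over all $p_0\subseteq\dots\subseteq p_r$ in $A$ and $q_0\subseteq\dots\subseteq q_r$ in $B$.

We close the section with a way of replacing a step by a staircase. It is valid for arbitrary weighted posets. For a step $x<x'$, we abbreviate $t(p_i)$, $t(p'_i)$, $h(p_i,p'_i)$, $\delta(p_i,p'_i)$ to $t_i,t'_i,h_i,\delta_i$.

**Lemma 1.7.** *Let $I$ be the set of coordinates in which $x<x'$ differ, and change them one at a time in some order $\prec$. The weight of the resulting staircase is at least the smallest of the numbers*
$$T(x)-T(x')-\sum_{j\in I}\delta_j\qquad\text{and}\qquad 1+T(x)-t_i-\sum_{j\prec i}\delta_j\quad(i\in I).$$

**Proof.** By (2), the step that changes coordinate $i$ has weight
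$$\min\Big\{h_i,\ 1+T(x)-t_i-\sum_{j\prec i}(t_j-t'_j)\Big\}.$$
If this is always $h_i$, the total is the first number. Otherwise take the first $i$ for which it is not $h_i$. The weights up to and including that step add up to the second number. ◇

## 2. The possible values of the Krull dimension

We first realize an arbitrary finite weighted poset $\Lambda$ as a spectrum. Gluing valuation rings along residue fields is a familiar source of spectra and dimension sequences [2, 11, 14]. In the version below the value groups can be varied while the weighted poset stays fixed.

Fix a set $\Theta=\{\theta_1,\theta_2,\dots\}$ of positive real numbers algebraically independent over $\mathbb Q$. For $p\in\Lambda$ let $K_p=k(X_1,\dots,X_{t(p)})$, so that $K_{p'}\subset K_p$ when $p<p'$. An *arrow* from $p$ to $p'$ is a triple $\alpha=(p,p',d)$ with $p<p'$ and $d$ an integer such that
$$\delta(p,p')\le d\le t(p)-t(p')-1 .$$
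Every pair $p<p'$ has an arrow. Put $\rho_\alpha=t(p)-1-d$, which is at least $t(p')$.

For each arrow, choose a *label* $\Theta_\alpha\subset\Theta$ with $d$ elements. Choose also $c_\alpha$ in an algebraic closure $\bar k$, in such a way that the $c_\alpha$ have pairwise distinct minimal polynomials over $k$.

With $t=t(p)$ and $\rho=\rho_\alpha$, consider the monomial valuation of $\bar k(X_1,\dots,X_t)$ defined as follows:

- it is trivial on $\bar k(X_1,\dots,X_\rho)$;
- the values of $X_{\rho+1},\dots,X_{t-1}$ are the elements of $\Theta_\alpha$;
- the value of $X_t-c_\alpha$ is $1$.

Let $v_\alpha$ be its restriction to $K_p$. It has rank one, residual transcendence degree $\rho_\alpha$ and defect $d$, and it is trivial on $K_{p'}$. The $\mathbb Q$-span of its value group has basis $\{1\}\cup\Theta_\alpha$. Distinct arrows from $p$ give inequivalent valuations, as one sees by evaluating the minimal polynomials of the $c_\alpha$ at $X_t$.

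The *model* of $\Lambda$ with these labels is the algebra
$$A=\Big\{(f_p)\in\prod_{p\in\Lambda}K_p\ :\ v_\alpha(f_p-f_{p'})>0\ \text{ for every arrow }\alpha=(p,p',d)\Big\}.$$

**Lemma 2.1.** *The map $p\mapsto\ker(A\to K_p)$ is an isomorphism of weighted posets $\Lambda\to\operatorname{Spec}A$, and $\kappa(p)=K_p$. Up to equivalence, the rank one valuations from $p$ to $p'$ are the $v_\alpha$ with $\alpha$ an arrow from $p$ to $p'$.*

**Proof.** For an upward closed $U\subseteq\Lambda$, define $A_U\subseteq\prod_{p\in U}K_p$ in the same way. Let $p$ be minimal in $U$, and let $J_p$ be the set of $f\in K_p$ with $v_\alpha(f)>0$ for all arrows $\alpha$ from $p$. By the approximation theorem, $J_p\ne0$ and $A_U\to A_{U\setminus\{p\}}$ is onto. Its kernel is $J_p$, placed in coordinate $p$.

If $0\ne f\in J_p$ and $g\in K_p$, then $gf^N\in J_p$ for large $N$. Hence $A_U[1/f]=K_p$. So the only prime of $A_U$ not containing $J_p$ is $\ker(A_U\to K_p)$, and its residue field is $K_p$. By induction, $\Lambda\to\operatorname{Spec}A$ is bijective, the residue fields are as stated, and every map $A\to A_U$ is onto.

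Let $\alpha$ be an arrow from $p$ to $p'$ and $f\in A$. Since $v_\alpha$ is trivial on $K_{p'}$, we have $v_\alpha(f_p)\ge0$, with strict inequality exactly when $f_{p'}=0$. So the bijection preserves order, and $v_\alpha$ is a valuation from $p$ to $p'$.

If $p\not\le p'$, then $p'$ is minimal in $U=\{r: r\ge p\text{ or }r\ge p'\}$. Lifting a nonzero element of $J_{p'}\subseteq A_U$ gives $f\in A$ with $f_p=0\ne f_{p'}$. Thus the bijection is an order isomorphism.

The image of $A$ in $K_p$ contains $J_p$. By approximation, a rank one valuation of $K_p$ inequivalent to every $v_\alpha$ is negative on some element of $J_p$. This proves the last assertion.

It remains to compare the function $\delta_A$ of $\operatorname{Spec}A$ with the function $\delta$ of $\Lambda$. Let $p<p'$. The arrow with $d=\delta(p,p')$ gives $\delta_A(p,p')\le\delta(p,p')$.

Conversely, let $v$ be a valuation from $p$ to $p'$. Its rank one coarsening is $v_\alpha$ for an arrow $\alpha=(p,r,d)$ with $r\le p'$. The valuation induced by $v$ on the residue field of $v_\alpha$ restricts to a valuation from $r$ to $p'$. By additivity, (1) and induction on $t(p)$,
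$$\operatorname{def}v\ge d+\delta_A(r,p')\ge\delta(p,r)+\delta(r,p')\ge\delta(p,p').\quad◇$$

Now let $\Lambda_1,\dots,\Lambda_n$ be finite, let $A_i$ be a model of $\Lambda_i$, and let $R=\bigotimes A_i$. A *link* $\lambda$ from $x$ to $x'>x$ is a choice of an arrow $\alpha_i=(p_i,p'_i,d_i)$ for each $i$ with $p_i\ne p'_i$. Put
$$c(\lambda)=\Big|\bigcup_i\Theta_{\alpha_i}\Big|,\qquad m(\lambda)=\max\Big\{T(x'),\ \max_i\rho_{\alpha_i}\Big\},\qquad w(\lambda)=T(x)-m(\lambda)-c(\lambda).$$
A *route* is a path $x_0<\dots<x_r$ with a link $\lambda_l$ for each step. The next two lemmas show that $c(\lambda)$ is the least defect with which the valuations of a link can be amalgamated.

**Lemma 2.2.** *Let $u$ be a rank one valuation on a field $\Omega$ of finite transcendence degree. Suppose $R$ maps to the ring of $u$, with kernel over $x$ and centre over $x'\neq x$. Then there is a link $\lambda=(\alpha_i)$ from $x$ to $x'$ such that $\operatorname{def}u\ge c(\lambda)$ and $\mathrm{t.d.}\,\Omega u\ge\max_i\rho_{\alpha_i}$.*

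**Proof.** View $u$ as real valued. If $p_i\ne p'_i$, then by Lemma 2.1 the restriction of $u$ to $K_{p_i}$ is a positive multiple of $v_{\alpha_i}$, for an arrow $\alpha_i$ from $p_i$ to $p'_i$. This defines $\lambda$ and gives the second inequality.

Let $g_1,\dots,g_r$ be a basis of the $\mathbb Q$-span $G$ of the value group of $u$. Each element of $\bigcup\Theta_{\alpha_i}$ is a ratio of two elements of $G$, so it lies in the field $\mathbb Q(g_2/g_1,\dots,g_r/g_1)$. Algebraic independence forces $c(\lambda)\le r-1$. Abhyankar's inequality gives $r-1\le\operatorname{def}u$. ◇

**Lemma 2.3.** *Let $\lambda$ be a link from $x$ to $x'$, and let $P'$ lie over $x'$ with $e(P')=0$. There is $P\subset P'$ over $x$ with $e(P)\ge w(\lambda)-1$ and $\delta(P,P')\le c(\lambda)$.*

**Proof.** Let $E\supseteq\kappa(P')$ be algebraically closed of transcendence degree $m(\lambda)$. Let $\Omega$ be the rational function field over $E$ in variables $Y_\theta$, for $\theta\in\{1\}\cup\bigcup\Theta_{\alpha_i}$. Let $u$ be the monomial valuation that is trivial on $E$ and has $u(Y_\theta)=\theta$. Its residue field is $E$, and
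$$\mathrm{t.d.}\,\Omega=m(\lambda)+c(\lambda)+1,\qquad \operatorname{def}u=c(\lambda).$$

We embed each $K_{p_i}$ in $\Omega$. If $p_i=p'_i$, use the map $K_{p_i}\to\kappa(P')\subseteq E$. Otherwise, first extend $K_{p'_i}\to\kappa(P')\subseteq E$ to an embedding of $\bar k(X_1,\dots,X_{\rho_{\alpha_i}})$ in $E$. This is possible because $\rho_{\alpha_i}\le m(\lambda)$. Then send the variable of value $\theta\in\Theta_{\alpha_i}$ to $Y_\theta$, and send $X_{t_i}-c_{\alpha_i}$ to $Y_1$. The restriction of $u$ to $K_{p_i}$ is $v_{\alpha_i}$.

These embeddings map $R$ to the ring of $u$. By the congruences defining the models, the induced map to the residue field is $R\to\kappa(P')\subseteq E$. So the kernel $P$ of $R\to\Omega$ lies over $x$, and $u$ restricts to a valuation from $P$ to $P'$. The claims follow from $t(P)\le\mathrm{t.d.}\,\Omega$, (1) and Lemma 1.1. ◇

**Proposition 2.4.** *$\dim R$ is the maximum of $\sum_l w(\lambda_l)+\mu(x_r)$ over all routes.*

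**Proof.** Given a route, start from a prime over $x_r$ with $e=\mu(x_r)$. Alternately descend to a prime with $e=0$ over the same point and apply Lemma 2.3. The chain obtained has length at least $\sum w(\lambda_l)+\mu(x_r)$.

Conversely, let $P\subset P'$ be adjacent primes over $x\ne x'$. The rank one coarsening $u$ of a valuation from $P$ to $P'$ has nonzero centre on $R/P$, so it is again a valuation from $P$ to $P'$. Let $\lambda$ be the link given by Lemma 2.2. The residue field of $u$ contains $\kappa(P')$, so its transcendence degree is at least $m(\lambda)-e(P')$. Therefore
$$t(P)\ge1+c(\lambda)+m(\lambda)-e(P'),$$
which says that $1+e(P)-e(P')\le w(\lambda)$. Sum along a saturated chain, as in Theorem 1.5. ◇

**Theorem 2.5.** *For finite weighted posets $\Lambda_1,\dots,\Lambda_n$, every integer between $\sigma$ and $\tau$ is the Krull dimension of a tensor product of models of the $\Lambda_i$.*

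**Proof.** *Disjoint labels.* Suppose that labels belonging to different factors are disjoint. Every link then has $c(\lambda)=\sum d_j$, with $d_j\ge\delta_j$. From $m(\lambda)\ge T(x')$ and $m(\lambda)\ge t_i-1-d_i$ we get
$$w(\lambda)\le T(x)-T(x')-\sum_j\delta_j,\qquad w(\lambda)\le1+T(x)-t_i-\sum_{j\ne i}\delta_j$$
for each coordinate $i$ that changes. By Lemma 1.7, some staircase from $x$ to $x'$ has weight at least $w(\lambda)$. So $\dim R\le\sigma$ by Proposition 2.4, and equality holds by Theorem 1.5.

*Nested labels.* Suppose that each arrow $(p,p',d)$ has label $\{\theta_1,\dots,\theta_d\}$. Given $x<x'$, put $D=\max\delta_i$ and take the link with $d_i=\min(D,\,t_i-t'_i-1)$. Then $c(\lambda)=D$.

If $d_i=D$, then $\rho_{\alpha_i}+D=t_i-1\le T(x)-\mu(x)-1$. Otherwise $\rho_{\alpha_i}=t'_i\le T(x')$. It follows that $w(\lambda)\ge\omega(x,x')$. So $\dim R\ge\tau$, and again equality holds.

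*Intermediate values.* One can pass from disjoint labels to nested labels by finitely many moves, each replacing one element of one label. A given arrow of a given factor occurs at most once in a route. So a move changes $\sum w(\lambda_l)$ by at most $1$ for every route, and hence changes $\dim R$ by at most $1$. Every integer between $\sigma$ and $\tau$ is therefore reached. ◇

This completes the proof of the Main Theorem. To apply it to infinite spectra, define the *profile* of a chain $p_0\subset\dots\subset p_r$ to be the array of the numbers $t(p_a)$ and $h(p_a,p_b)$. An algebra in $C$ has finitely many profiles. They determine $\mathrm{t.d.}\,A$ and $\dim_vA$. By Corollary 1.6 they also determine every $\dim A[s]$ and Wadsworth's function $D(s,d,A)$.

**Corollary 2.6.** *Let $A_1,\dots,A_n\in C$ be arbitrary. As each $A'_i$ ranges over the algebras with the same set of profiles as $A_i$, the values of $\dim(A'_1\otimes\dots\otimes A'_n)$ are exactly the integers from $\sigma$ to $\tau$.*

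**Proof.** A path projects to a chain in each factor, so $\sigma$ and $\tau$ depend only on the sets of profiles. Choose one chain of $A_i$ for each profile, and let $\Lambda_i$ be their union. Apply Theorems 1.5 and 2.5. ◇

## 3. The valuative dimension

Girolami [12] bounded $\dim_v(A\otimes B)$ from above, and exact values were found in [7] and [8] under AF hypotheses. The models of Section 2 give the full range. For weighted posets $\Lambda_1,\dots,\Lambda_n$, put
$$\sigma_v=\max_{x\le x'}\Big\{T(x)-T(x')-\sum_i\delta_i+\mu(x')\Big\},\qquad \tau_v=\max_{x\le x'}\Big\{T(x)-T(x')-\max_i\delta_i+\mu(x')\Big\}.$$

**Theorem 3.1.** *For all $A_1,\dots,A_n\in C$, one has $\sigma_v\le\dim_v(A_1\otimes\dots\otimes A_n)\le\tau_v$. For finite weighted posets, every integer between $\sigma_v$ and $\tau_v$ is attained by models.*

**Proof.** By definition,
$$\dim_vR=\max_{P\subseteq P'}\{t(P)-t(P')-\delta(P,P')\}.\tag{5}$$
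If $P$ and $P'$ lie over $x$ and $x'$, then $t(P)\le T(x)$ and $t(P')\ge T(x')-\mu(x')$. Lemma 1.1(c) now gives the upper bound.

For the lower bound, fix $x\le x'$ and an integer $N\ge T(x)$. Add $k[N]$ as a further factor. Go from $(x,0)$ to $(x',0)$ one coordinate at a time; by (2) this has weight $\sum h_i$. Then move the last coordinate to a maximal ideal in $N$ steps. Jaffard's equality $\dim_vR[N]=\dim_vR+N$ [13] and Theorem 1.5 give
$$\dim_vR+N\ge\dim R[N]\ge\sum_i h_i+N+\mu(x').$$
Hence $\dim_vR\ge\sigma_v$.

For a product of models, we claim that
$$\dim_vR=\max_{\text{routes}}\Big\{T(x_0)-T(x_r)-\sum_l c(\lambda_l)+\mu(x_r)\Big\}.\tag{6}$$
Given $P\subseteq P'$, split a valuation from $P$ to $P'$ of defect $\delta(P,P')$ into its rank one pieces. Apply Lemma 2.2 to each piece whose kernel and centre on $R$ lie over different points. This gives a route with $\sum c(\lambda_l)\le\delta(P,P')$, so the left side of (6) is at most the right side.

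Conversely, given a route, form the chain used in the first part of Proposition 2.4. Its bottom has $t=T(x_0)$ and its top has $t=T(x_r)-\mu(x_r)$. Each step over a fixed point lowers $t$ by $1$, so it has $\delta=0$. The step belonging to $\lambda_l$ has $\delta\le c(\lambda_l)$. Subadditivity and (5) give the reverse inequality.

With disjoint labels, subadditivity shows that $\sum c(\lambda_l)$ is at least the sum $\sum\delta_i$ for the pair $x_0\le x_r$. So (6) equals $\sigma_v$. With nested labels, the link from $x$ to $x'$ with $d_i=\delta_i$ has $c=\max\delta_i$. So (6) equals $\tau_v$. Replacing one element of one label changes (6) by at most $1$, so all intermediate values occur. ◇

## 4. Applications and examples

Call $A\in C$ *defect-free* if $\delta(p,p')=0$ for all $p\subseteq p'$. This property passes to quotients and localizations. Fields, finitely generated algebras and catenarian AF-domains have it. So do many rings that are not Jaffard, such as $k+Yk(X)[Y]_{(Y)}$.

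**Corollary 4.1.** *If all the $A_i$ except possibly one are defect-free, then $\dim R=\sigma$ and $\dim_vR=\sigma_v$. Moreover $\operatorname{ht}P=\sigma(x)+e(P)$ for every $P$ over $x$.*

**Proof.** In Lemma 1.7, change the exceptional coordinate last. The staircase then has weight at least $\omega(x,x')$, so $\tau(x)=\sigma(x)$ for all $x$. The equality $\sigma_v=\tau_v$ is clear from the definitions. ◇

We shall prove a converse for an individual algebra $A$. Its valuations cannot be chosen as in Section 2, so we need a general position lemma.

**Lemma 4.2.** *Let $(S,m)$ be a local domain in $C$ with fraction field $K$, let $\delta=\delta(0,m)$, and let $N\ge1$. The following holds for all $\gamma\in\mathbb R^N$ outside a meagre set. Let $u$ be a real valuation dominating $S$ on an extension $\Omega$ of $K$ of finite transcendence degree. If $1,\gamma_1,\dots,\gamma_N$ are values of $u$, then $\operatorname{def}u\ge\delta+N$.*

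**Proof.** Fix a transcendence basis $\xi_1,\dots,\xi_t$ of $K$. Suppose the conclusion fails for $\gamma$ and $(\Omega,u)$. Choose in $\Omega$:

- a transcendence basis $\eta_1,\dots,\eta_b$ over $K$;
- elements $y_0,\dots,y_N$ with values $1,\gamma_1,\dots,\gamma_N$;
- units $z_1,\dots,z_a$ whose residues form a transcendence basis of $\Omega u$.

Then
$$t+b-1-a<\delta+N.\tag{7}$$
Each $y_i$ and each $z_j$ is a root of a nonzero polynomial $F(\xi,\eta,Z)$, where $F$ has coefficients in $k$. Let $D$ bound the total degrees of these $F$.

For $a,b$ satisfying (7), let $E(a,b,D)$ be the set of $\gamma$ that admit such data. There are countably many of these sets, so it suffices to show that each is nowhere dense.

Suppose $E(a,b,D)$ is dense in a nonempty open set, and pick a rational point $r$ of that set. For all large $\nu$ there is $\gamma^{(\nu)}\in E(a,b,D)$ such that the numbers $\varepsilon_0=1$ and $\varepsilon_i=\gamma_i^{(\nu)}-r_i$ satisfy
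$$0<\varepsilon_i<\varepsilon_{i-1}/\nu\qquad(1\le i\le N).$$
Take a nonprincipal ultraproduct $(\Omega^*,u^*)$ of the corresponding valued fields, and keep the names $\eta,y,z$ for the classes of the chosen elements. The field $\Omega^*$ contains $K$, and $u^*$ dominates $S$. It also contains the ultrapower $k^*$ of $k$, on which $u^*$ is trivial.

Since their degrees are bounded, the polynomials $F$ define polynomials over $k^*$. Let $k_1$ be the field generated over $k$ by their coefficients, and let $c=\mathrm{t.d.}\,k_1$. Let $u_1$ be the restriction of $u^*$ to $\Omega_1=Kk_1(\eta,y,z)$. Łoś's theorem gives three facts.

1. The $y_i$ and $z_j$ are algebraic over $Kk_1(\eta)$. So $\mathrm{t.d.}\,\Omega_1\le t+c+b$.
2. The residues of the $z_j$ are algebraically independent over $k^*$. So $\mathrm{t.d.}\,\Omega_1u_1\ge c+a$.
3. The value group of $u_1$ contains positive integer multiples of the classes of $\varepsilon_0,\dots,\varepsilon_N$, and each class is infinitesimal relative to the preceding one. So $\operatorname{rank}u_1\ge N+1$.

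By (7), $\operatorname{def}u_1\le t+b-a-N-1<\delta$. But $u_1$ restricts on $K$ to a valuation from $0$ to $m$. This contradicts (1) and Lemma 1.1. ◇

**Theorem 4.3.** *Let $A\in C$, and let $S$ range over the rings $(A/p)_{p'/p}$. The following are equivalent.*

(a) *$A$ is defect-free.*

(b) *For every $S$ and every $B\in C$, $\dim(S\otimes B)$ is given by formula (4).*

(c) *For every $S$, $\dim(S\otimes B)$ depends on $B\in C$ only through the weighted poset $\operatorname{Spec}B$.*

(d) *For every $S$, $\dim_v(S\otimes B)$ depends on $B\in C$ only through the weighted poset $\operatorname{Spec}B$.*

**Proof.** By Corollary 4.1, (a) implies (b) and (d). Clearly (b) implies (c). We assume that (a) fails and show that (c) and (d) both fail.

By subadditivity, $\delta$ is positive on some pair of adjacent primes. So some $(S,m)$ is one-dimensional with $\delta=\delta(0,m)\ge1$. Let $t=\mathrm{t.d.}\,S$. Take a rank one valuation overring $W_1$ of $S$; it dominates $S$. Let $\rho$ be its residual transcendence degree. Its defect is $N=t-1-\rho\ge\delta$.

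The kernel of the multiplication map $S\otimes W_1\to W_1$ has $e=t$ and is not maximal. Hence $\dim(S\otimes W_1)\ge t+1$.

By Baire's theorem, there is $\gamma$ as in Lemma 4.2 with $1,\gamma_1,\dots,\gamma_N$ positive and linearly independent over $\mathbb Q$. Consider the monomial valuation of $k(X_1,\dots,X_t)$ that is trivial on $k(X_1,\dots,X_\rho)$ and takes these values on the remaining variables. Let $(W_2,\mathfrak n)$ be its ring. The weighted posets of $W_1$ and $W_2$ are isomorphic. It therefore suffices to prove $\dim_v(S\otimes W_2)\le t$.

Let $P\subseteq P'$ be primes of $S\otimes W_2$. To bound $h(P,P')$ we may take $P$ minimal, so that it lies over $(0,0)$ and $t(P)=2t$. If $P'$ does not lie over $(m,\mathfrak n)$, then $t(P')\ge t$ and $h(P,P')\le t$.

Otherwise $t(P')\ge\rho$. Split any valuation from $P$ to $P'$ into its rank one pieces. One piece moves the centre on $S$ from $0$ to $m$, and one moves the centre on $W_2$ from $0$ to $\mathfrak n$. If these pieces are different, their defects are at least $\delta$ and $N$. If they coincide, Lemma 4.2 applies after rescaling and gives defect at least $\delta+N$. In both cases
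$$h(P,P')\le2t-\rho-\delta-N=t+1-\delta\le t.\quad◇$$

Quotients of AF-domains need not be AF-domains, and a formula can hold for $A$ without holding for its quotients. The next theorem gives one under a hypothesis weaker than those of [17, Theorem 3.7] and [5, Theorem 2.7]. It also answers question (Q) of [5] affirmatively in the case of two variables.

**Theorem 4.4.** *Let $A,B\in C$, and assume that $A[2]$ is an AF-domain. Then $\dim(A\otimes B)$ is given by (4). If $P$ lies over $(p,q)$ and $I=p\otimes B+A\otimes q$, then $\operatorname{ht}P=\operatorname{ht}I+\operatorname{ht}(P/I)$.*

**Proof.** The minimal primes of $I$ are the primes over $(p,q)$ with $e=0$, and $\operatorname{ht}(P/I)=e(P)$. So both claims follow from Theorem 1.5 once we show that $\tau(x)=\sigma(x)$ for all $x$.

Take a path $(p_l,q_l)$ ending at $x$. If $t(q_{l-1})\le1$, then $\delta(q_{l-1},q_l)=0$. Such a step can be replaced by a staircase, as in Corollary 4.1. After these replacements, suppose some step still changes both coordinates, and let the last one end at $(p_r,q_r)$. Then $t(q_{r-1})\ge2$.

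Put $g_l=h(q_{l-1},q_l)$. By the definition of $\omega$, the $l$-th step has weight at most
$$t(p_{l-1})-t(p_l)+\min\{g_l,\,1+t(p_l)\}.\tag{8}$$
So the first $r$ steps have total weight at most
$$\mathrm{t.d.}\,A-t(p_r)+\sum_{l\le r}\min\{g_l,\,1+t(p_l)\}.$$

Replace them by a staircase through
$$(0,q_0),\ \dots,\ (0,q_{r-1}),\ (p_r,q_{r-1}),\ (p_r,q_r).$$
By (2), the moves in $B$ contribute at least the sum above. By Corollary 1.6, the move in $A$ can be subdivided so that it contributes
$$\operatorname{ht}p_r[t(q_{r-1})]\ge\operatorname{ht}p_r[2]=\mathrm{t.d.}\,A-t(p_r).$$
The last equality is the AF condition for the prime $p_r[2]$ of $A[2]$. We obtain a staircase ending at $x$ whose weight is at least that of the original path. ◇

In the examples, $V_\theta$ is the ring of the monomial valuation of $k(X_1,X_2)$ with values $\theta$ and $1$, where $\theta>0$ is irrational. Its spectrum is $\{0<\mathfrak n\}$, with $t(0)=2$, $t(\mathfrak n)=0$ and $h(0,\mathfrak n)=1$. For $\theta\in\Theta$, it is a model of this poset with label $\{\theta\}$.

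The first example shows that no formula in these invariants extends Theorem 4.4 to three variables.

**Example 4.5.** Let $\Lambda=\{0<p<m\}$, with $t$ taking the values $4,2,0$, and with
$$h(0,p)=2,\qquad h(p,m)=1,\qquad h(0,m)=4 .$$
Let $A$ be its model with nested labels. It is reduced with one minimal prime, so it is a domain. Corollary 1.6 gives $\operatorname{ht}p[3]=2$ and $\operatorname{ht}m[3]=4$. Thus $\operatorname{ht}r[3]+t(r)=\mathrm{t.d.}\,A$ for every prime $r$, which by [8, Lemma 2.1] means that $A[3]$ is an AF-domain.

Now pair $A$ with $V_\theta$. The path $(0,0)<(p,0)<(m,\mathfrak n)$ has weight $2+3$, and (8) gives $\tau\le5$. So $\tau=5$.

In a staircase, the moves in $A$ contribute at most $3$, and the move in $V_\theta$ contributes $1$. If the staircase reaches $m$, the final $\mu$ is $0$. If it does not, the moves in $A$ contribute at most $2$, while the move in $V_\theta$ and the final $\mu$ together contribute at most $2$. The staircase $(0,0)<(p,0)$ attains $4$, so $\sigma=4$.

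Take $\theta\in\Theta$ that occurs in no label of $A$. The proof of Theorem 2.5 gives
$$\dim(A\otimes V_{\theta_1})=5,\qquad\dim(A\otimes V_\theta)=4.\quad◇$$

The interval in the Main Theorem can be arbitrarily long, even for locally Jaffard domains.

**Example 4.6.** Let both posets be the chain $p_0<\dots<p_r$, with $t(p_a)=2(r-a)$ and $h(p_a,p_b)=b-a$. Any domain with this spectrum is locally Jaffard.

A staircase ending at $(p_a,p_b)$ has weight at most $a+b$, and there $\mu=2r-2\max(a,b)$. So $\sigma=2r$. Each step of the diagonal path has weight $3$, and (8) gives $\tau\le3r$. So $\tau=3r$. The tensor product can therefore have any dimension from $2r$ to $3r$. ◇

Finally, adding further integer invariants cannot produce a formula valid for all algebras.

**Example 4.7.** For $V_\theta\otimes V_\eta$ we have $\sigma=2$ and $\tau=3$. We claim that the dimension is $3$ if and only if $\mathbb Q+\mathbb Q\theta=a(\mathbb Q+\mathbb Q\eta)$ for some real $a>0$.

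By (3), a chain of length $3$ contains adjacent primes $P\subset P'$, with $P$ over $(0,0)$, $P'$ over the two maximal ideals, and $t(P)=2$. A rank one valuation from $P$ to $P'$ has rational rank at most $2$. It restricts to multiples of both given valuations, which yields the condition.

Conversely, if the condition holds, the group $\Gamma$ generated by $1,\theta,a,a\eta$ is free of rank two. Both rings map to the natural valuation ring of the fraction field of $k[\Gamma]$. The kernel of the resulting map on $V_\theta\otimes V_\eta$ has $e=2$ and is not maximal. This proves the claim.

For each $\theta$, only countably many $\eta$ satisfy the condition. So any invariant with countably many values agrees on some $V_\theta$ and $V_\eta$ with $\dim(V_\theta\otimes V_\eta)=2$, whereas $\dim(V_\theta\otimes V_\theta)=3$. ◇
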